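\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\re}{\operatorname{Re}}

\title[Residue currents and averaging over tori]
{Regularizations of products of residue currents by averaging over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be holomorphic sections of Hermitian vector bundles
such that $f\oplus g$ defines a complete intersection. By a theorem of
Samuelsson, the smooth two-parameter regularizations of the current
$U^f\wedge R^g$ converge to it unrestrictedly and are H\"older
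continuous in the parameters on the closed quadrant. We give a short
proof. After resolving singularities we replace the integrand by its
mean value over tori, which removes the pole. The regularized integral
then becomes a bounded bilinear form in the two cut-off functions.
Both the H\"older continuity and the value of the limit follow from
this one bound.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a holomorphic function on a complex $n$-manifold $X$.
Herrera and Lieberman, \cite{HL}, showed that the integral of
$\varphi/f$ over $\{|f|^2>\epsilon\}$ has a limit as $\epsilon\to0$
for each test form $\varphi$. This defines the principal value
current $[1/f]$ and with it the residue current $\debar[1/f]$. For
two functions $f$ and $g$ defining a complete intersection, Coleff and
Herrera, \cite{CH}, obtained a product of the two residue currents by
integrating $\varphi/(fg)$ over
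$\{|f|^2=\epsilon_1,\,|g|^2=\epsilon_2\}$ and letting one parameter
tend to zero much faster than the other. An example of Passare and
Tsikh, \cite{PT}, shows that some restriction on the parameters is
necessary. Passare, \cite{P}, worked instead with smooth forms such as
\begin{equation}\label{smooth}
\frac{\chi_1(|f|^2/\epsilon_1)}{f}\,
\frac{\debar\chi_2(|g|^2/\epsilon_2)}{g},
\end{equation}
where $\chi_j(0)=0$ and $\chi_j(\infty)=1$, and proved convergence
along almost all paths $\epsilon=(\delta^{s_1},\delta^{s_2})$.

Samuelsson, \cite{S}, discovered that no restriction is needed for
\eqref{smooth}: as a current, it is H\"older continuous in
$\epsilon\in[0,\infty)^2$. His main result, \cite[Theorem~21]{S}, is
the corresponding statement for sections $f$ and $g$ of Hermitian
vector bundles. The limit is then Wulcan's product $U^f\wedge R^g$,
\cite{W}, of the Cauchy-Fantappi\`e-Leray type currents of \cite{PTY}
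and \cite{A}. The purpose of this paper is to give a simpler proof of
that result, which is Theorem~\ref{main} below.

The proof in \cite{S} rests on a study of the monomial case,
\cite[Proposition~11]{S}. A Taylor formula along the union of the
coordinate hyperplanes is applied first to the test form and then,
term by term, to the cut-off functions. The remainders are estimated
on regions depending on $\epsilon$. Finally the limit is computed and
compared with the analytic continuation that defines $U^f\wedge R^g$.
The theorem has since been extended to three functions in \cite{S3},
to any number of functions by Bj\"ork and Samuelsson, \cite{BS}, and
to any number of sections by L\"ark\"ang and Samuelsson Kalm,
\cite{LS}. These papers build on the same monomial analysis and add
arguments for handling several residue factors, a question we do not
take up.

Our proof uses two observations. The first is that the mean value of
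$F/\zeta^\gamma$ over a torus centered at the origin is bounded by a
$C^N$-norm of $F$, independently of the torus. Applied on each torus
separately, to the test form and the cut-off functions together, this
replaces both Taylor expansions and the subdivision of the domain. The
second is that the resulting estimate is bilinear in the cut-off
functions, with respect to norms in which $\chi(t/\epsilon)$ is
H\"older continuous in $\epsilon\ge0$ and $t^\lambda$ is holomorphic
near $\lambda=0$. Both families pass through the constant function
$1$, so the limit never has to be computed. Apart from elementary
analysis and analytic geometry, only Hironaka's theorem is used.

Several ingredients are inherited. The vanishing of angular integrals
of monomials is classical in this subject, see \cite{HL} and
\cite{CH}, and is called anti-symmetry in \cite{S}. Our freezing of
$|\zeta^\alpha|^2$ and $|\zeta^\beta|^2$ is a version of the smoothing
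parameters of \cite{S}. The complete intersection hypothesis enters
just as it does there, through a degree argument going back to
\cite{CH} and an integration by parts. The norms are the usual
weighted conormal norms on a half-line.

The paper is organized as follows. Section~\ref{sketch} explains the
idea for two functions. Section~\ref{prel} fixes notation and
introduces the norms. Section~\ref{monomial} treats the monomial case,
and Section~\ref{products} contains the proof of the theorem, followed
by the companion regularization results of \cite{S}. In
Section~\ref{example} we look at the H\"older exponent in an example.

\section{Outline of the argument for two functions}\label{sketch}
After a resolution of singularities and an integration by parts, the
action of \eqref{smooth} on a test form is a sum of integrals
\[
\int a(\Phi|\zeta^\alpha|^2)\,b(\Psi|\zeta^\beta|^2)\,
\frac{\psi}{\zeta^{\alpha+\beta}}\,dV,
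\]
where $\Phi$ and $\Psi$ are smooth and positive, $\psi$ is a test
function, and only the one-variable functions $a$ and $b$ depend on
$\epsilon$. The derivatives of the numerator blow up as
$\epsilon\to0$. On a fixed torus, however, $|\zeta^\alpha|^2$ and
$|\zeta^\beta|^2$ are constants $x$ and $y$, and the numerator agrees
with $a(x\Phi)b(y\Psi)\psi$. Differentiating this function only
applies the operator $t\,d/dt$ to $a$ and $b$. That operator commutes
with dilations, so no negative power of $\epsilon$ appears. The mean
value of the integrand over the torus is therefore bounded, uniformly
in the torus and in $\epsilon$. It makes no difference whether
$\alpha$ and $\beta$ are linearly dependent.

\section{Preliminaries and notation}\label{prel}
Let $E_1$ and $E_2$ be Hermitian holomorphic vector bundles over $X$
of ranks $m_1,m_2\ge1$. Let $f$ and $g$ be holomorphic sections of
$E_1^*$ and $E_2^*$, neither vanishing identically on an open set. We
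say that $f\oplus g$ defines a complete intersection if $V=\{f=g=0\}$
is empty or has codimension $m_1+m_2$.

Write $\delta_f$ for contraction with $f$, and let $s_f$ be the section
of $E_1$ corresponding to $f$ under the conjugate-linear isometry
$E_1^*\to E_1$, so that $\delta_fs_f=|f|^2$. As in \cite{A}, we put
\[
u^f_k=\frac{s_f\wedge(\debar s_f)^{k-1}}{|f|^{2k}},\qquad
u^f=u^f_1+\dots+u^f_{m_1}
\]
where $f\ne0$, and likewise for $g$. It is convenient to set
$u_0^f=u_0^g=1$; these are not terms of $u^f$ and $u^g$. Products are
taken in the exterior algebra of $E_1\oplus E_2\oplus T^*X$, and
integrals of bundle-valued forms are read coefficientwise in local
holomorphic frames. By definition, \cite{W}, the number
$U^f\wedge R^g.\varphi$ is the value at $\lambda=0$ of the analytic
continuation of
\begin{equation}\label{def}
\int |f|^{2\lambda}u^f\wedge\debar|g|^{2\lambda}\wedge u^g\wedge\varphi,
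\qquad \re\lambda\gg0.
\end{equation}
The currents $U^f$, $R^g$, $U^f\wedge U^g$ and $R^f\wedge R^g$ are
defined in the same way, with a factor $|f|^{2\lambda}u^f$ for $U^f$,
a factor $\debar|f|^{2\lambda}\wedge u^f$ for $R^f$, and so on.

We use Hironaka's theorem, \cite{H}, \cite{BM}, in the following form.
Given a coherent ideal sheaf with non-zero stalks, each point of $X$
has a neighborhood $\mathcal U$ with a proper holomorphic map
$\pi\colon\tilde{\mathcal U}\to\mathcal U$ from an $n$-manifold,
biholomorphic outside nowhere dense analytic subsets, such that the
pull-back of the ideal is locally generated by a monomial in suitable
coordinates. We apply this to the product of the ideals generated by
the components of $f$ and of $g$. In a local integral domain a factor
of a non-zero principal ideal is principal. Hence each point of
$\tilde{\mathcal U}$ is the center of a chart in which
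$\pi^*f=\zeta^\alpha f'$ and $\pi^*g=\zeta^\beta g'$, with $f'$ and
$g'$ holomorphic and nowhere zero. After scaling, the chart contains
the closure of the unit polydisc $\Delta$. Since
$\pi^*s_f=\bar\zeta^\alpha s_{f'}$ and $s_{f'}\wedge s_{f'}=0$, we have
\begin{equation}\label{chart}
\begin{aligned}
\pi^*|f|^2&=\Phi|\zeta^\alpha|^2,&\qquad
\pi^*u^f_k&=u^{f'}_k/\zeta^{k\alpha},\\
\pi^*|g|^2&=\Psi|\zeta^\beta|^2,&
\pi^*u^g_\ell&=u^{g'}_\ell/\zeta^{\ell\beta},
\end{aligned}
\end{equation}
where $\Phi,\Psi>0$ and the forms $u_k^{f'}$, $u_\ell^{g'}$ are smooth
on $\bar\Delta$.

We turn to the cut-off functions. Fix $T>0$ and $0<\omega\le1$, and
put $D=t\,d/dt$. Let $\A$ be the space of smooth functions
$a\colon(0,T]\to\C$ for which all the norms
\[
\|a\|_N=\max_{0\le i\le N}\ \sup_{0<t\le T}t^\omega|D^ia(t)|
\]
are finite. Note that $\|Da\|_N\le\|a\|_{N+1}$. A bilinear form $B$ on
$\A$ is \emph{bounded} if $|B(a,b)|\le C\|a\|_N\|b\|_N$ for some $C$
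and $N$. We say that $a$ \emph{vanishes to order} $k\ge0$ if
$D^ia=\mathcal O(t^k)$ as $t\to0$ for all $i\ge0$. For a function
smooth at $0$ this just means that $a=\mathcal O(t^k)$. The power
$t^\lambda$ vanishes to order $k$ if $\re\lambda\ge k$.

By $\chi\in C^\infty([0,\infty])$ we mean that both $\chi(t)$ and
$\chi(1/t)$ are smooth on $[0,\infty)$. We then write
$\chi^\epsilon(t)=\chi(t/\epsilon)$ for $\epsilon>0$, and we let
$\chi^0$ be the constant function $\chi(\infty)$.

\begin{lemma}\label{families}
Let $B$ be a bounded bilinear form on $\A$.
\begin{itemize}
\item[(a)] If $\chi_1,\chi_2\in C^\infty([0,\infty])$, then
$B(\chi_1^{\epsilon_1},\chi_2^{\epsilon_2})$ is $\omega$-H\"older
continuous in $\epsilon\in[0,\infty)^2$.
\item[(b)] The function $B(t^\lambda,t^\mu)$ is holomorphic for
$\re\lambda,\re\mu>-\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi\in C^\infty([0,\infty])$ and put
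$h_i(x)=(D^i\chi)(1/x)$. In the variable $x=1/t$ we have
$D=-x\,d/dx$, so $h_i\in C^\infty([0,\infty])$ and $h_i(0)=0$ for
$i\ge1$. Thus $D^i\chi^\epsilon(t)=h_i(\epsilon/t)$ for all
$\epsilon\ge0$. Being bounded and Lipschitz on $[0,\infty)$, the
function $h_i$ is $\omega$-H\"older there, and so
\[
t^\omega|h_i(\epsilon/t)-h_i(\epsilon'/t)|
\le C|\epsilon-\epsilon'|^\omega .
\]
Hence $\epsilon\mapsto\chi^\epsilon$ is bounded and $\omega$-H\"older
on $[0,\infty)$ in each norm $\|\cdot\|_N$. Now use
$B(a,b)-B(a',b')=B(a-a',b)+B(a',b-b')$.

(b) We have $t^\omega D^it^\lambda=\lambda^it^{\lambda+\omega}$. This
function and its first two $\lambda$-derivatives are bounded on
$(0,T]$, locally uniformly for $\re\lambda>-\omega$. By Taylor's
formula, $\lambda\mapsto t^\lambda$ is therefore complex
differentiable in each norm $\|\cdot\|_N$, and (b) follows.
\end{proof}

\section{Mean values and products of monomial currents}\label{monomial}
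Let $\Delta^*=\{\zeta\in\Delta;\ \zeta_1\cdots\zeta_n\ne0\}$. For a
continuous function $G$ on $\Delta^*$ we put
\[
MG(\zeta)=\frac1{(2\pi)^n}\int_{[0,2\pi]^n}
G(e^{i\theta_1}\zeta_1,\dots,e^{i\theta_n}\zeta_n)\,d\theta .
\]
Lebesgue measure $dV$ is rotation invariant, so
$\int_\Delta MG\,dV=\int_\Delta G\,dV$ whenever $G$ is integrable.

\begin{lemma}\label{mean}
Let $\gamma$ be a multiindex and let $N=\gamma_1+\dots+\gamma_n$. For
all $F\in C^\infty(\bar\Delta)$ we have
$|M(F/\zeta^\gamma)|\le C_\gamma\|F\|_{C^N(\bar\Delta)}$ on $\Delta^*$.
\end{lemma}

\begin{proof}
Let first $n=1$. By Taylor's formula, $F$ is a linear combination of
monomials $\zeta^r\bar\zeta^s$ with $r+s<\gamma$, plus a remainder of
modulus at most $C\|F\|_{C^\gamma}|\zeta|^\gamma$. The monomials do
not contribute, since $M(\zeta^{r-\gamma}\bar\zeta^s)=0$ when
$r-s\ne\gamma$.

For $n>1$, fix non-zero $\zeta_1,\dots,\zeta_{n-1}$ and let
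$G(\zeta_n)$ be the mean value of
$F/(\zeta_1^{\gamma_1}\cdots\zeta_{n-1}^{\gamma_{n-1}})$ in the first
$n-1$ variables. Differentiation under the integral sign and induction
give $\|G\|_{C^{\gamma_n}}\le C\|F\|_{C^N}$. Apply the case $n=1$
to $G$.
\end{proof}

In the rest of this section $\Phi$ and $\Psi$ are smooth functions on
$\bar\Delta$ with values in $(0,T]$, $k,\ell\ge0$ are integers, and
\[
p=\Phi|\zeta^\alpha|^2,\qquad q=\Psi|\zeta^\beta|^2,\qquad
\gamma=k\alpha+\ell\beta,\qquad N=\gamma_1+\dots+\gamma_n.
\]
We assume that
\begin{equation}\label{omega}
\omega(\alpha_j+\beta_j)<1,\qquad j=1,\dots,n.
\end{equation}

\begin{prop}\label{pv}
For $a,b\in\A$ and a test function $\psi$ in $\Delta$, the integral
\[
P(a,b;\psi)=\int_\Delta
M\Big(\frac{a(p)\,b(q)\,\psi}{\zeta^\gamma}\Big)\,dV
\]
converges absolutely, and
$|P(a,b;\psi)|\le C\|a\|_N\|b\|_N\|\psi\|_{C^N}$. If $a$ and $b$
vanish to orders $k$ and $\ell$, then $M$ may be omitted.
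\end{prop}

\begin{proof}
Fix $\zeta\in\Delta^*$ and put $x=|\zeta^\alpha|^2$ and
$y=|\zeta^\beta|^2$. On the torus through $\zeta$, the function
$a(p)b(q)\psi$ coincides with
\[
F(z)=a(x\Phi(z))\,b(y\Psi(z))\,\psi(z),
\]
which is smooth on all of $\bar\Delta$. Repeated use of the formula
$d\big(a(x\Phi)\big)=(Da)(x\Phi)\,d\log\Phi$, and of its analogue for
$b$, gives
\[
\|F\|_{C^N}\le C\,x^{-\omega}y^{-\omega}\|a\|_N\|b\|_N\|\psi\|_{C^N},
\]
with $C$ independent of $x$ and $y$. By Lemma~\ref{mean}, the
integrand of $P$ at the point $\zeta$ satisfies a bound of the same
form. But $x^{-\omega}y^{-\omega}=|\zeta^{\alpha+\beta}|^{-2\omega}$
is integrable over $\Delta$ by \eqref{omega}, and the estimate
follows. If $a$ and $b$ vanish to orders $k$ and $\ell$, then
$a(p)b(q)/\zeta^\gamma$ is bounded, so taking mean values does not
change the integral.
\end{proof}

The next statement is obtained by the integration by parts used in
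\cite[Proposition~18]{S}.

\begin{cor}\label{res}
Let $\eta$ be an $(n,n-1)$-test form in $\Delta$ such that
$(d\bar\zeta_j/\bar\zeta_j)\wedge\eta$ is smooth whenever both
$\alpha_j>0$ and $\beta_j>0$. Then there is a bounded bilinear form
$Q$ on $\A$ such that
\[
Q(a,b)=\int_\Delta\frac{a(p)\,\debar b(q)\wedge\eta}{\zeta^\gamma}
\]
whenever $a$ and $b$ vanish to orders $k$ and $\ell$.
\end{cor}

\begin{proof}
Write $\debar_j=\partial/\partial\bar\zeta_j$ and
$d\bar\zeta_j\wedge\eta=\psi_j\,dV$. For $a$ and $b$ as stated, the
integral is the sum of
\[
I_j=\int_\Delta\frac{a(p)\,\debar_j\big(b(q)\big)\,\psi_j}{\zeta^\gamma}\,dV,
\qquad\text{where}\quad
\debar_j\big(b(q)\big)
=(Db)(q)\Big(\frac{\beta_j}{\bar\zeta_j}+\debar_j\log\Psi\Big).
\]
The integrand of $I_j$ is $\mathcal O(1/|\zeta_j|)$ and hence
integrable. If $\alpha_j>0$, then $\beta_j\psi_j/\bar\zeta_j$ is a
test function by hypothesis, and
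\[
I_j=P\big(a,Db;\ \beta_j\psi_j/\bar\zeta_j+\psi_j\debar_j\log\Psi\big).
\]
If $\alpha_j=0$, then $\debar_j(a(p))=(Da)(p)\,\debar_j\log\Phi$, and
an integration by parts in $\zeta_j$ gives
\[
I_j=-P(a,b;\debar_j\psi_j)-P(Da,b;\psi_j\debar_j\log\Phi).
\]
Here the boundary term on $|\zeta_j|=r$ is $\mathcal O(r)$ as $r\to0$,
because $a(p)b(q)/\zeta^\gamma$ is bounded. By Proposition~\ref{pv},
the right hand sides of the last two formulas are bounded bilinear
forms on all of $\A$. Let $Q$ be their sum over $j$.
\end{proof}

\section{Products of Cauchy-Fantappi\`e-Leray type currents}\label{products}
Throughout this section $f\oplus g$ defines a complete intersection
and $K\subset X$ is an arbitrary compact set.

\begin{prop}\label{bilinear}
There are $\omega$ and $T$, depending only on $f$, $g$ and $K$, with
the following property. For each test form $\varphi$ supported in $K$,
and for $0\le k\le m_1$ and $0\le\ell\le m_2$, there is a bounded
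bilinear form $B_{k\ell}$ on $\A$ such that
\begin{equation}\label{B}
B_{k\ell}(a,b)=
\int a(|f|^2)\,u^f_k\wedge\debar b(|g|^2)\wedge u^g_\ell\wedge\varphi
\end{equation}
whenever $a$ and $b$ vanish to orders $k$ and $\ell$.
\end{prop}

\begin{proof}
Cover $K$ by finitely many coordinate neighborhoods $\mathcal U$ over
which the bundles are trivial and which have resolutions $\pi$ as in
Section~\ref{prel}. Take a partition of unity on $K$ subordinate to
this cover, and then one on each $\tilde{\mathcal U}$ subordinate to
the polydiscs $\Delta$. As $\pi$ is proper, only finitely many charts
occur, and they do not depend on $\varphi$. Choose $\omega$ so that
\eqref{omega} holds in all of them. Let $T$ exceed all the functions
$\Phi$ and $\Psi$, as well as $|f|^2$ and $|g|^2$ on $K$. By
\eqref{chart}, the integral in \eqref{B} is a finite sum of integrals
as in Corollary~\ref{res}, with
\[
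\eta=\pm\rho\,u^{f'}_k\wedge u^{g'}_\ell\wedge\pi^*\varphi
\]
and $\rho$ a test function in $\Delta$. It remains to check the
hypothesis on $\eta$.

Suppose that $\alpha_j>0$ and $\beta_j>0$, so that $\pi$ maps
$H=\{\zeta_j=0\}$ into $V$. The form $u^f_k\wedge u^g_\ell$ has degree
at most $m_1+m_2-2$ in $d\bar z$, where $z$ are the coordinates in
$\mathcal U$. The only component of $\varphi$ that contributes to
\eqref{B} therefore has bidegree $(n,\nu)$ with
\[
\nu\ge n-m_1-m_2+1>\dim V,
\]
and we may assume that $\varphi=\sum_J\varphi_J\wedge d\bar z_J$, where
each $dz_J$ is a $\nu$-form. The rank of $\pi|_H$ is at most $\dim V$,
since near a point of maximal rank its image is a manifold of that
dimension contained in $V$. Hence the pull-back of $dz_J$ to $H$ is
zero. This means that the coefficients of the holomorphic form
$d\zeta_j\wedge\pi^*dz_J$ vanish on $H$, so they are divisible by
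$\zeta_j$. Conjugating, we see that
$(d\bar\zeta_j/\bar\zeta_j)\wedge\pi^*d\bar z_J$ is smooth, and hence
so is $(d\bar\zeta_j/\bar\zeta_j)\wedge\eta$.
\end{proof}

We can now prove Samuelsson's theorem.

\begin{thm}\label{main}
Assume that $f\oplus g$ defines a complete intersection. Let
$\chi_1,\chi_2\in C^\infty([0,\infty])$ vanish to orders $m_1$ and
$m_2$ at $0$ and satisfy $\chi_j(\infty)=1$. Then for every test form
$\varphi$ the function
\[
I(\epsilon_1,\epsilon_2)=\int\chi_1(|f|^2/\epsilon_1)\,u^f\wedge
\debar\chi_2(|g|^2/\epsilon_2)\wedge u^g\wedge\varphi
\]
extends to an $\omega$-H\"older continuous function on $[0,\infty)^2$,
and
\[
I(0,0)=U^f\wedge R^g.\varphi .
\]
The same exponent $\omega>0$ serves for all such $\chi_1,\chi_2$ and
all $\varphi$ supported in a given compact set $K$.
\end{thm}

\begin{proof}
Let $B=\sum_{k,\ell\ge1}B_{k\ell}$. For $\epsilon_1,\epsilon_2>0$ we
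have $I(\epsilon)=B(\chi_1^{\epsilon_1},\chi_2^{\epsilon_2})$. By
Lemma~\ref{families}(a), the right hand side is $\omega$-H\"older
continuous on $[0,\infty)^2$, and its value at the origin is $B(1,1)$.
For large $\re\lambda$ the integral \eqref{def} equals
$B(t^\lambda,t^\lambda)$. By Lemma~\ref{families}(b), this function is
holomorphic for $\re\lambda>-\omega$, and its value at $\lambda=0$ is
also $B(1,1)$.
\end{proof}

\begin{remark}
Applying the same reasoning to $B(\chi_1^{\epsilon_1},t^\lambda)$
shows that $I(\epsilon_1,0)$ is the action of
$\chi_1(|f|^2/\epsilon_1)u^f\wedge R^g$ on $\varphi$, and similarly on
the other axis. The existence of the analytic continuation of
\eqref{def} was not assumed in the proof. Lemma~\ref{families}(b) even
gives it with two independent exponents, a known fact which for
functions is due to Berenstein and Yger; see \cite{BGVY}, \cite{W} and
\cite{LS}.
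\end{remark}

The companion results \cite[Corollary~23 and Theorem~27]{S} follow in
the same way. We use the antiderivation
$\nabla=\delta_f+\delta_g-\debar$. Since $u^f=s_f/\nabla s_f$ and
$\nabla^2=0$, we have $\nabla u^f=1$ where $f\ne0$, and likewise for
$g$. Inside forms we abbreviate $\chi_1(|f|^2/\epsilon_1)$,
$\chi_2(|g|^2/\epsilon_2)$, $a(|f|^2)$ and $b(|g|^2)$ to $\chi_1$,
$\chi_2$, $a$ and $b$.

\begin{cor}\label{two}
Under the hypotheses of Theorem~\ref{main}, the actions of
\[
\chi_1\,\debar\chi_2\wedge u^g,\qquad
\chi_1u^f\wedge\debar\chi_2,\qquad
\debar\chi_1\wedge u^f\wedge\debar\chi_2\wedge u^g
\]
on $\varphi$ are $\omega$-H\"older continuous on $[0,\infty)^2$. Their
values at the origin are $R^g.\varphi$, $0$ and
$R^f\wedge R^g.\varphi$, respectively. The roles of $f$ and $g$ may be
interchanged.
\end{cor}

\begin{proof}
The first two actions are given by $B'=\sum_{\ell\ge1}B_{0\ell}$ and
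$B''=\sum_{k\ge1}B_{k0}$. The constant $1$ vanishes to order $0$, so
for large $\re\lambda$ we have
$B'(1,t^\lambda)=\int\debar|g|^{2\lambda}\wedge u^g\wedge\varphi$ and
$B''(t^\lambda,1)=0$. Lemma~\ref{families} gives the first two claims.
For the third we use the identity
\[
\debar a\wedge u^f\wedge\debar b\wedge u^g
=a\,\debar b\wedge u^g+a\,u^f\wedge\debar b
-\nabla(a\,u^f\wedge\debar b\wedge u^g).
\]
It holds on all of $X$ when $a=\chi_1^{\epsilon_1}$ and
$b=\chi_2^{\epsilon_2}$ with $\epsilon_j>0$, since $au^f$, $bu^g$ and
$\debar b\wedge u^g=b-\nabla(bu^g)$ are then smooth. It also does when
$a=b=t^\lambda$ with $\re\lambda$ large, since all the forms are then
$C^1$. Moving $\nabla$ over to $\varphi$ by Stokes' theorem, we see
that in both cases the action of the left hand side is given by one
and the same bounded bilinear form. We conclude as in the proof of
Theorem~\ref{main}.
\end{proof}

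For two functions, $R^f\wedge R^g$ is the Coleff-Herrera current up to
basis elements, see \cite{W}. With $\chi_j(t)=t/(1+t)$, the corollary
then says that this current is the unrestricted limit of
\[
\debar\frac{\bar f}{|f|^2+\epsilon_1}\wedge
\debar\frac{\bar g}{|g|^2+\epsilon_2}.
\]

\begin{remark}\label{nodebar}
Let $v$ be a smooth form on $\{f\ne0,\,g\ne0\}$ such that
$\zeta^{k\alpha+\ell\beta}\pi^*v$ is smooth in each chart. By
Proposition~\ref{pv} alone, $\int ab\,v\wedge\varphi$ is given by a
bounded bilinear form when $a$ and $b$ vanish to orders $k$ and
$\ell$. No assumption on $V$ is needed for this. Taking
$v=u^f_k\wedge u^g_\ell$ we find that $\chi_1u^f\wedge\chi_2u^g$ is
H\"older continuous and tends to $U^f\wedge U^g$, which is
\cite[Theorem~16]{S}.
\end{remark}

Finally, the cut-off function may vary from term to term. Put
$u^f_\epsilon=\sum_{k\ge1}s_f\wedge(\debar s_f)^{k-1}/(|f|^2+\epsilon)^k$,
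and define $u^g_\epsilon$ similarly.

\begin{cor}
If $f\oplus g$ defines a complete intersection, then
$\int u^f_{\epsilon_1}\wedge\nabla u^g_{\epsilon_2}\wedge\varphi$ is
$\omega$-H\"older continuous on $[0,\infty)^2$, with the value
$(U^f-U^f\wedge R^g).\varphi$ at the origin.
\end{cor}

\begin{proof}
Let $a_k=t^k/(t+\epsilon_1)^k$ and
$b_\ell=t^\ell/(t+\epsilon_2)^\ell$, so that
$u^f_{\epsilon_1}=\sum_{k\ge1}a_ku^f_k$ and
$u^g_{\epsilon_2}=\sum_{\ell\ge1}b_\ell u^g_\ell$. The equation
$\nabla u^g=1$ says that $\delta_gu^g_1=1$,
$\delta_gu^g_{\ell+1}=\debar u^g_\ell$ for $1\le\ell<m_2$, and
$\debar u^g_{m_2}=0$. Hence
\[
\nabla u^g_{\epsilon_2}=b_1
+\sum_{\ell=1}^{m_2-1}(b_{\ell+1}-b_\ell)\,\debar u^g_\ell
-\sum_{\ell=1}^{m_2}\debar b_\ell\wedge u^g_\ell .
\]
Multiply by $a_ku^f_k$. The terms from the last sum are covered by
Proposition~\ref{bilinear}. The others are covered by
Remark~\ref{nodebar}, with $v=u^f_k$ and
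$v=u^f_k\wedge\debar u^g_\ell$. Lemma~\ref{families} thus gives the
H\"older continuity. At $\epsilon=0$ we have $a_k=b_\ell=1$ and
$b_{\ell+1}-b_\ell=0$. After summation over $k$, the three groups of
terms therefore contribute $U^f.\varphi$, $0$ and
$-U^f\wedge R^g.\varphi$.
\end{proof}

\section{An example concerning the H\"older exponent}\label{example}
In \cite{S} the H\"older class is said to be independent of $\varphi$.
On a non-compact manifold this must be understood as in
Theorem~\ref{main}, that is, for supports in a fixed compact set. This
is also how the result is stated in \cite{BS} and \cite{LS}. The
following example shows that no more is true.

Let $X=\C^2$, $f=h(z_1)$ and $g=z_2$, where $h\not\equiv0$ is entire,
and let $\chi_j(t)=t/(1+t)$. Suppose that $h$ has a zero of order $d$.
Take
\[
\varphi=h(z_1)\rho(z_1)\sigma(z_2)\,dz_1\wedge d\bar z_1\wedge dz_2,
\]
where $\rho\ge0$ and $\sigma$ are test functions, $\rho=1$ near that
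zero, and $\sigma(0)=1$. The integral $I$ factors, and by Cauchy's
formula its $z_2$-factor has a non-zero limit as $\epsilon_2\to0$.
Thus, for some $c,c'>0$ and all small $\epsilon_1$,
\[
|I(\epsilon_1,0)-I(0,0)|
=c\int_\C\frac{\epsilon_1\,\rho}{|h|^2+\epsilon_1}\,dV
\ge\frac c2\int_{|h|^2\le\epsilon_1}\rho\,dV
\ge c'\epsilon_1^{1/d}.
\]
So the exponent cannot exceed $1/d$, while near this zero condition
\eqref{omega} allows every $\omega<1/d$. If $h$ has zeros of
arbitrarily high order, no single exponent works for all test forms
on $\C^2$.

\end{document}
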